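\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gd}{\gamma^\dagger}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\out}{\mathbf{1}_{\R^m\setminus\Omega_d}}

\begin{document}
\title{Exact periodization and complete spectral validation\\ for nonlinear PDEs on unbounded domains}
\author{Claude}
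\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we study computer-assisted existence proofs for localized solutions of polynomial PDEs $\mL u+\G(u)=\psi$ on $\R^m$. The spectral method of Cadiot, Lessard and Nave compares the linearization at a compactly supported approximate solution with a periodic operator. This costs an error term $\mathcal Z_u$ and requires integrability and decay assumptions. We show that the comparison becomes exact once the symbols are replaced by suitable local averages. The invertibility of the linearization, the norm of its inverse and the defect of an explicit approximate inverse are all determined by operators on Fourier coefficients, with no error term. The only assumption is that $\G$ is continuous from the space $H^l$ normed by $\|\mL u\|_2$ to $L^2$. Thus the equation may be quasilinear, $\mL$ need not be elliptic, and its symbol may vanish. For equations with algebraic coefficients we then prove that the method is complete: the norm of the inverse can be computed to any precision, and a solution can be validated if and only if it is nondegenerate.
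\end{abstract}

\begin{center}
{\small\textbf{Key words.} Quasilinear PDEs, Unbounded domains, Computer-assisted proof, Fourier analysis, Approximate inverse, Newton-Kantorovich theorem}
\end{center}

\section{Introduction}

In this paper, we consider the rigorous computation of localized solutions of equations on $\R^m$ of the form
\begin{equation}\label{eq:F}
\F(u):=\mL u+\G(u)-\psi=0 .
\end{equation}
Here $\mL$ is a differential operator with constant coefficients and symbol $l$, and $\G$ is a polynomial in $u$ and its derivatives with no constant or linear term. The unknown belongs to the Hilbert space $H^l$ with norm $\|u\|_l=\|\mL u\|_2$. A computer-assisted proof starts from an approximate solution $u_0$ supported in a cube $[-d,d]^m$ and shows that a Newton-like map contracts a ball around $u_0$. The hard step is to control $D\F(u_0)^{-1}$, either through its norm or through an approximate inverse $\A$ with a small \emph{defect} $\|I-\A D\F(u_0)\|_l$.

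One approach, due to Plum, encloses eigenvalues along a homotopy adapted to the problem (see \cite{NPW}). A second one, based on Fourier series, was introduced by Cadiot, Lessard and Nave \cite{CLN}. They assume that $l$ has no real zeros and that $g/l\in L^1$ for every symbol $g$ occurring in $\G$. Their central result \cite[Theorems 3.5 and 3.9]{CLN} builds $\A$ from the periodic problem on the cube and bounds its defect by $Z_1+\mathcal Z_u$. The term $Z_1$ is a periodic quantity. The term $\mathcal Z_u$ accounts for the unbounded domain; it is estimated through the exponential decay of the kernels $\mathcal F^{-1}(g/l)$, and is made small by enlarging the cube. In \cite[Section 7]{CLN} the authors ask whether it is enough to assume that $\G:H^l\to L^2$ is well defined and smooth, and whether the assumption on $l$ can be weakened.

The method has since been applied to the planar Swift-Hohenberg equation \cite{SH}, to systems \cite{GS,Bl}, to Whitham equations \cite{Wh} and to spectral stability \cite{St}. Some non-integrable quotients $g/l$ are handled in \cite{GS,Wh} by arguments specific to the equation, and the gravity Whitham equation in \cite{Wh} has a non-compact nonlinear part. The general framework of \cite{St} assumes that $|l|$ is bounded below and that the quotients are analytic and integrable on a complex strip. To our knowledge, every version of the method keeps the term $\mathcal Z_u$ and relies on exponential decay.

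We assume only that $\G:H^l\to L^2$ is continuous, and we obtain the following results.
\begin{enumerate}
\item \emph{The term $\mathcal Z_u$ can be removed} (Theorem \ref{th:exact}). For every $d$, the linearization is invertible if and only if an explicit periodic operator $T$ is. Each approximate inverse of $T$ yields an approximate inverse $\A$ whose defect is given by a periodic formula, and a periodic operator inequality determines $\|D\F(u_0)^{-1}\|$ exactly. No regularity of the symbols is used. For semilinear elliptic equations, the order of convergence of the defect in the size of the matrix is doubled (Proposition \ref{prop:rate}).
\item \emph{The optimal bound is computable} (Theorem \ref{th:test}). If the coefficients are algebraic numbers and $D\F(u_0)$ is invertible, a finite computation proves it and gives the norm of the inverse to any precision.
\item \emph{The method is complete} (Theorem \ref{th:complete}). It validates every nondegenerate solution. This is the largest possible class, since a Newton-Kantorovich argument also proves nondegeneracy. A weighted version (Theorem \ref{th:weighted}) covers zero-mass problems in $\R^3$.
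\end{enumerate}
This answers the first question of \cite{CLN} in full, and the second one for all symbols for which $\G:H^l\to L^2$ is continuous. The paper is theoretical and reports no numerical computation.

Several ingredients come from other fields. Cutting off a Green's function to get an equivalent periodic problem is Vainikko's idea for the Lippmann-Schwinger equation \cite{Va}; see also \cite{VGF}. The shape of our $\A$ is that of the two-grid inverses of Brakhage and Atkinson (see \cite{At}). The reduction of a band operator to finite windows by cosine cut-offs is due to Chandler-Wilde, Chonchaiya and Lindner \cite{CCL}, with extensions in \cite{HMT,CLS,BLW}. It gives a two-sided algorithm when the local patterns of the operator can be listed \cite{HMT}, whereas for general differential operators the known error control is one-sided \cite{CH}. Our operators have infinitely many patterns, which need not settle down at high frequency. The main work behind Theorem \ref{th:test} is to find finitely many that approximate all the others. For this we integrate semi-algebraic families by means of a preparation theorem, in the spirit of \cite{CLR,CM}.

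The paper is organized as follows. Section \ref{sec:setup} describes the class of equations. The exact reduction is proved in Section \ref{sec:inverse} and turned into a finite computation in Section \ref{sec:finite}. Section \ref{sec:existence} deals with the existence of solutions, and Section \ref{sec:examples} gives examples.

\section{Set-up of the problem}\label{sec:setup}

\subsection{Notations}

Functions are complex valued and $L^2=L^2(\R^m)$. We write $\hat u(\xi)=\mathcal Fu(\xi)=\int u(x)e^{-ix\cdot\xi}dx$ and $a(D)u=\mathcal F^{-1}(a\hat u)$. Let $\Omega_d=(-d,d)^m$, and let $L^2_d$ be the space of functions in $L^2$ that vanish outside $\Omega_d$. For $p=1,2$, the space $L^p_\ul$ consists of the measurable functions $a$ with
\[
\|a\|_{p,\ul}:=\sup_{\xi\in\R^m}\|a\|_{L^p(\xi+[0,1]^m)}<\infty .
\]
The tempered distribution $a(D)u$ is defined if $a\in L^1_\ul$ and $u$ is a Schwartz function, and also if $a\in L^2_\ul$ and $u\in L^2$. Operator norms on $L^2$ and $\ell^2$ are denoted by $\|\cdot\|$, those on $H^l$ by $\|\cdot\|_l$, and those from $L^2$ to $H^l$ by $\|\cdot\|_{2,l}$.

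\subsection{Formulation of the problem}

Let $\mL=l(D)$, where $l$ is any nonzero polynomial, and let $H^l$ be the completion of $C_c^\infty(\R^m)$ for the norm $\|\mL u\|_2$. Since $l\ne0$ almost everywhere, $\mL C_c^\infty$ is dense in $L^2$. Hence $\mL:H^l\to L^2$ is unitary. If $\inf|l|>0$, then $H^l$ is the space of \cite{CLN}. Let $\psi\in L^2$ and
\[
\G(u)=\sum_{i=2}^{N_\G}\G_i(u,\dots,u),
\]
where each $\G_i$ is a symmetric $i$-linear differential expression with constant coefficients.

\begin{assumption}\label{ass}
There are constants $\kappa_i$ such that $\|\G_i(u_1,\dots,u_i)\|_2\le\kappa_i\|u_1\|_l\cdots\|u_i\|_l$ for all $u_1,\dots,u_i\in C_c^\infty$.
\end{assumption}

By polarization, this says exactly that $\G$ extends to a continuous map $H^l\to L^2$. The extension is smooth and we still denote it by $\G$. In \cite[Lemma 2.4]{CLN} such bounds are deduced from the two assumptions of that paper. Assumption \ref{ass} is in force until Section \ref{ssec:weighted}.

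When $\psi=0$, the derivatives of a solution lie in the kernel of the linearization, and it is customary to remove them by imposing a symmetry. We therefore fix a group $\cG$ of signed permutation matrices, possibly trivial. We suppose that $\mL$ and $\G$ commute with $u\mapsto u\circ\sigma$ for $\sigma\in\cG$ and that $\psi$ is invariant. \emph{Solutions are sought among invariant functions. For operators commuting with $\cG$, inverses, norms and inequalities refer to the restrictions to invariant elements.} A zero $\tilde u$ of $\F$ is \emph{nondegenerate} if $D\F(\tilde u)$ is invertible in this sense.

\subsection{Linearization operators}

For $u\in C_c^\infty$ we collect terms and write
\begin{equation}\label{eq:DG}
D\G(u)=\sum_{j=1}^Jv_j[u]\,g_j(D),\qquad a_j:=\frac{g_j}{l},
\end{equation}
where the $v_j[u]$ are distinct monomials in $u$ and its derivatives and the $g_j$ are polynomials. The next lemma replaces the hypothesis $a_j\in L^1$ of \cite{CLN}.

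\begin{lemma}\label{lem:ul}
We have $a_j\in L^2_\ul$ for all $j$.
\end{lemma}

\begin{proof}
Distinct monomials are linearly independent, and the derivatives of $u$ at a point can be prescribed freely. Hence the vectors $(\int v_j[u]\varphi)_j$, for $u,\varphi\in C_c^\infty$, span $\mathbb C^J$. Choose $J$ pairs $(u_k,\varphi_k)$ such that the matrix $\Phi_{kj}(\eta)=\int v_j[u_k]\varphi_ke^{i\eta\cdot x}dx$ is invertible at $\eta=0$. Its inverse is bounded on a ball $|\eta|\le\delta$. For Schwartz functions $w$, Assumption \ref{ass} gives, uniformly in $\xi$,
\[
\Big|\int\sum_j\Phi_{kj}(\eta-\xi)g_j(\eta)\hat w(\eta)\,d\eta\Big|=(2\pi)^m\Big|\int(D\G(u_k)w)\,\varphi_ke^{-i\xi\cdot x}dx\Big|\le C\|l\hat w\|_2 .
\]
Let $l\hat w$ range over $C_c^\infty(\{l\neq0\})$, which is dense in $L^2$. We get $\|\sum_j\Phi_{kj}(\cdot-\xi)a_j\|_2\le C$ for all $k$ and $\xi$. Inverting $\Phi$ bounds $a_j$ in $L^2(\{|\eta-\xi|\le\delta\})$ uniformly in $\xi$.
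\end{proof}

\subsection{Periodic spaces}

Fix $d>0$ and $q>2d$, and put $h=\pi/q$. Define $\gamma:L^2\to\ell^2=\ell^2(\Z^m)$ by
\[
(\gamma u)_n=|\Omega_q|^{-1/2}\int_{\Omega_q}u(x)e^{-ihn\cdot x}dx ,
\]
and let $\gd$ be its adjoint, so that $\gamma\gd=I$ and $\gd\gamma=\mathbf 1_{\Omega_q}$. If $v$ is bounded and vanishes outside $\Omega_q$, then $\V:=\gamma v\gd$ is the convolution with the sequence $V_n=|\Omega_q|^{-1}\hat v(hn)$. Let $I^N=\{n\in\Z^m:|n|_\infty\le N\}$, let $\pi^N$ be the projection on the indices in $I^N$, and let $\pi_N=I-\pi^N$.

Choose a real function $\chi\in C_c^\infty(\Omega_q)$, invariant under signed permutations, with $\chi=1$ on $\Omega_{2d}$. For $a\in L^1_\ul$ we define the \emph{averaged symbol} and its diagonal operator by
\begin{equation}\label{eq:sharp}
a^\sharp:=\rho*a=\mathcal F(\chi\,\mathcal F^{-1}a),\qquad \rho:=(2\pi)^{-m}\hat\chi,\qquad \Lambda_a:=\operatorname{diag}\big(a^\sharp(hn)\big)_{n\in\Z^m}.
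\end{equation}
Since $\rho$ is a Schwartz function,
\begin{equation}\label{eq:lip}
\|a^\sharp\|_\infty+\|\nabla a^\sharp\|_\infty\le C_\chi\|a\|_{1,\ul}.
\end{equation}

\section{Approximation of the inverse of $D\F(u_0)$}\label{sec:inverse}

In this section $u_0\in H^l$ is invariant, and we suppose that \eqref{eq:DG} holds at $u_0$ with bounded coefficients $v_j=v_j[u_0]$ that vanish outside $\Omega_d$. This is the situation of \cite{CLN}. By mollification, it also holds for every invariant $u_0\in C^{k_0}(\R^m)$ supported in $\overline{\Omega_d}$, where $k_0$ is the highest order of a derivative in \eqref{eq:F}.

\subsection{Preliminary results}

The first lemma is a form of Vainikko's periodization \cite{Va} for rough symbols.

\begin{lemma}\label{lem:per}
If $a\in L^1_\ul$ and $\varphi\in C_c^\infty(\Omega_d)$, then $a(D)\varphi=\gd\Lambda_a\gamma\varphi$ on $\Omega_d$. If $a,b\in L^2_\ul$, then $\mathbf 1_{\Omega_d}a(D)$ is bounded on $L^2$, and
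\begin{equation}\label{eq:gram}
\big(\bar b(D)\varphi,\bar a(D)\varphi'\big)_2=\big(\Lambda_{a\bar b}\gamma\varphi,\gamma\varphi'\big)_2\qquad\text{for all }\varphi,\varphi'\in L^2_d .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\mathcal F^{-1}a$ and $w=(\chi k)*\varphi$. As $\chi=1$ on $\Omega_{2d}$, we have $w=k*\varphi=a(D)\varphi$ on $\Omega_d$. The smooth function $w$ is supported in $\Omega_{q+d}$, and $2q-d>q+d$. Hence the translates $w(\cdot+2qn)$ with $n\ne0$ vanish on $\Omega_d$. By Poisson's formula, $w=|\Omega_q|^{-1}\sum_na^\sharp(hn)\hat\varphi(hn)e^{ihn\cdot x}$ on $\Omega_d$, which is the first claim.

Applying it to $a\bar b\in L^1_\ul$ gives \eqref{eq:gram} for test functions. The case $b=a$ shows that $\bar a(D)$ extends to a bounded operator $L^2_d\to L^2$, whose adjoint is $\mathbf 1_{\Omega_d}a(D)$. The identity extends by density.
\end{proof}

Lemmas \ref{lem:ul} and \ref{lem:per}, together with the density of $\mL C_c^\infty$, give
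\[
D\F(u_0)=\T\mL,\qquad \T:=I+\K,\qquad \K:=\sum_jv_j\,a_j(D):L^2\to L^2_d .
\]
We introduce the operators on Fourier coefficients
\begin{equation}\label{eq:TS}
T:=I+K,\qquad K:=\sum_j\V_j\Lambda_{a_j},\qquad S:=\sum_{i,j}\V_i\Lambda_{a_i\bar a_j}\V_j^* .
\end{equation}
Thus $T$ is the usual periodic linearization, with $a_j(hn)$ replaced by $a_j^\sharp(hn)$. The range of $K$ lies in $\gamma L^2_d$, and Lemma \ref{lem:per} yields
\begin{equation}\label{eq:key}
K\gamma\varphi=\gamma\K\varphi\quad(\varphi\in L^2_d),\qquad S=\gamma\K\K^*\gd .
\end{equation}
A superscript $M$ will mean that every sequence $V_j$ is replaced by $\pi^MV_j$. The function $\sum_jv_j(x)a_j(\xi)$ is invariant under $(x,\xi)\mapsto(\sigma x,\sigma\xi)$ for $\sigma\in\cG$. Since $\rho$ and $I^M$ are invariant too, $T$, $S$, $T^M$ and $S^M$ commute with $\cG$.

\subsection{Construction of the approximate inverse}

Let $B$ be a bounded operator on $\ell^2$ that commutes with $\cG$, to be thought of as an approximate inverse of $T$. We define
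\begin{equation}\label{eq:A}
\A:=\mL^{-1}\big(I-\gd B\gamma\,\K\big):L^2\to H^l .
\end{equation}
The following theorem replaces \cite[Theorems 3.5 and 3.9]{CLN}.

\begin{theorem}[\bf Exact reduction]\label{th:exact}
For all $d>0$ and $q>2d$, the following statements hold.
\begin{enumerate}
\item[(i)] $D\F(u_0):H^l\to L^2$ is invertible if and only if $T$ is. In that case $\|D\F(u_0)^{-1}\|_{2,l}\geq1$ and $\|T^{-1}\|\le1+\|K\|\,\|D\F(u_0)^{-1}\|_{2,l}$.
\item[(ii)] The operator \eqref{eq:A} satisfies $\|\A\|_{2,l}\le1+\|BSB^*\|^{1/2}$ and
\begin{equation}\label{eq:defect}
\|I-\A D\F(u_0)\|_l=\big\|(I-BT)\,S\,(I-BT)^*\big\|^{1/2}\le\|S\|^{1/2}\,\|I-BT\| .
\end{equation}
\item[(iii)] For $0<c<1$, let
\[
H_c:=(T-c^2I)(T-c^2I)^*-c^2S .
\]
Then $D\F(u_0)$ is invertible with $\|D\F(u_0)^{-1}\|_{2,l}\le1/c$ if and only if $T$ is injective and $H_c\ge0$. If the norm is less than $1/c$, then $H_c\ge\vartheta I$ for some $\vartheta>0$ that depends only on that norm, on $c$ and on an upper bound for $\|K\|$.
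\end{enumerate}
\end{theorem}

\begin{proof}
Since $\mL$ is unitary, we may work with $\T$ in place of $D\F(u_0)$. Let $R$ be the restriction of $\T$ to $L^2_d$, which it maps to itself.

(i) If $\T f\in L^2_d$, then $f=\T f-\K f\in L^2_d$. So $\T$ and $R$ have the same kernel, and if $\T$ is invertible, then $R^{-1}$ exists and is the restriction of $\T^{-1}$. Conversely, if $R$ is invertible, then $I-R^{-1}\K$ is a two-sided inverse of $\T$. The same argument applies to $T$ and its restriction to $\gamma L^2_d$, which by \eqref{eq:key} is unitarily equivalent to $R$. This proves the equivalence and the bound $\|T^{-1}\|\le1+\|R^{-1}\|\|K\|$. It also shows that $\T$ is injective exactly when $T$ is. Finally, $\T^*f=f$ if $f$ vanishes on $\Omega_d$, so $\|\T^{-1}\|\ge1$.

(ii) We have $\K=\gd\gamma\K$, $\K\T=\T\K$ and, by \eqref{eq:key}, $\gamma\T\K=T\gamma\K$. Therefore
\begin{equation}\label{eq:identity}
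\mL\big(I-\A D\F(u_0)\big)\mL^{-1}=-\K+\gd B\gamma\K\T=-\gd(I-BT)\gamma\K .
\end{equation}
For any bounded $E$ on $\ell^2$, \eqref{eq:key} gives $\|\gd E\gamma\K\|^2=\|ESE^*\|$. Take $E=I-BT$, and then $E=B$.

(iii) Put $\mu=1-c^2$. Expanding both sides shows that
\[
\mu(\T\T^*-c^2I)=(\T-c^2I)(\T-c^2I)^*-c^2\K\K^* .
\]
For $\varphi\in L^2_d$ let $Q(\varphi)=\|(R-c^2I)^*\varphi\|_2^2-c^2\|\K^*\varphi\|_2^2$. Write $f=\varphi+f'$ with $\varphi\in L^2_d$ and $f'\perp L^2_d$. Then $\K^*f'=0$, and hence
\begin{equation}\label{eq:Q1}
\mu\big(\|\T^*f\|_2^2-c^2\|f\|_2^2\big)=Q(\varphi)+\|\mu f'+\out\K^*\varphi\|_2^2 .
\end{equation}
Likewise, write $x\in\ell^2$ as $\gamma\varphi+x'$ with $x'=\Pi x$, where $\Pi$ is the orthogonal projection on $(\gamma L^2_d)^\perp$. Then $K^*x'=0$, and \eqref{eq:key} gives $(Sx,x)=\|\K^*\varphi\|_2^2$. Hence
\begin{equation}\label{eq:Q2}
(H_cx,x)=Q(\varphi)+\|\mu x'+\Pi K^*\gamma\varphi\|_2^2 .
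\end{equation}
In both formulas the last square can be cancelled by the choice of $f'$ or $x'$. So $\T\T^*\ge c^2I$ and $H_c\ge0$ are each equivalent to $Q\ge0$. The equivalence in (iii) follows, because $\T$ is invertible with $\|\T^{-1}\|\le1/c$ if and only if it is injective and $\T\T^*\ge c^2I$.

If $\|\T^{-1}\|<1/c$, then \eqref{eq:Q1} gives $Q(\varphi)\ge\mu(\|\T^{-1}\|^{-2}-c^2)\|\varphi\|_2^2$. Combine this with \eqref{eq:Q2} and with
\[
\|x\|_2\le(1+\|K\|/\mu)\|\varphi\|_2+\mu^{-1}\|\mu x'+\Pi K^*\gamma\varphi\|_2
\]
to obtain $\vartheta$.
\end{proof}

\begin{remark}
The proof uses only that the $v_j$ are bounded and vanish outside $\Omega_d$, and that $a_j\in L^2_\ul$. It therefore applies to nonlocal equations with merely measurable symbols.
\end{remark}

\begin{remark}
The approximate inverses of \cite{CLN} have the form $\mL^{-1}(\out+\mathbb B)$ with $\mathbb B$ acting on $L^2_d$. Suppose that $\T$ is invertible and that such an operator has defect $\delta<1$. Then $\|I-\mathbb BR\|\le\delta$ and $\|\mathbb B\K\out\|\le\delta$, so $\|\mathbb B^{-1}\|\le\|R\|/(1-\delta)$ and
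\[
\delta\ge\frac{\|\K\out\|}{\|R\|+\|\K\out\|}.
\]
Thus no choice of $\mathbb B$ removes $\mathcal Z_u$, whereas \eqref{eq:defect} vanishes for $B=T^{-1}$. The price is the larger period, which multiplies the number of modes by about $2^m$ at a given resolution.
\end{remark}

\subsection{The semilinear case}

When the symbols decay, one can take $B=B^N+\pi_N$ with a matrix $B^N=\pi^NB^N\pi^N$, as in \cite{CLN}. Since $BT^M\pi_{N+M}=T^M\pi_{N+M}$, we have
\begin{equation}\label{eq:Z1}
\|I-BT\|\le\|(I-BT^M)\pi^{N+M}\|+\sum_j\|\pi^MV_j\|_1\sup_{n\notin I^{N+M}}|a_j^\sharp(hn)|+\|B\|\,\|T-T^M\| .
\end{equation}
The first term is the norm of a finite matrix. Together, \eqref{eq:defect} and \eqref{eq:Z1} bound the defect on $\R^m$ by standard periodic quantities. Under the hypothesis of the next result, the tail term in \cite[Lemma 4.8]{CLN} is of order $N^{-s}$.

\begin{prop}\label{prop:rate}
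Let $s\ge1$ be an integer. Suppose that $|a_j(\xi)|\le C(1+|\xi|)^{-s}$ and $v_j\in C^{2s}(\R^m)$. If the defect is less than $1$ for some $B$, then $D\F(u_0)$ and $\A$ are invertible. Conversely, if $D\F(u_0)$ is invertible, then $B^N=(\pi^NT\pi^N)^{-1}$ exists for large $N$, and
\[
\|I-\A D\F(u_0)\|_l=O(N^{-2s})\qquad\text{with $d$ and $q$ fixed.}
\]
\end{prop}

\begin{proof}
The symbols $a_j^\sharp$ obey the same bound as $a_j$, up to a constant, and so do the symbols $(a_i\bar a_j)^\sharp$. Hence $K$ and $S$ are compact, and so is $\K$. A defect less than $1$ makes $\A D\F(u_0)$ invertible, and the first claim follows from the Fredholm alternative.

For the converse, $\pi^NK\pi^N\to K$ in norm, so $B^N$ exists and is bounded for large $N$. We have $I-BT=-B^NK\pi_N-\pi_NK$. The operator $\gamma\K$ maps $L^2$ boundedly into the periodic Sobolev space of order $s$, and $K$ maps that space into the one of order $2s$. Hence $\|K\pi_N\|$ and $\|\pi_N\gamma\K\|$ are $O(N^{-s})$, while $\|\pi_NK\gamma\K\|=O(N^{-2s})$. Now use \eqref{eq:identity}.
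\end{proof}

\section{Computation of the norm of the inverse}\label{sec:finite}

Under Assumption \ref{ass} alone, $K$ need not be compact and no single matrix approximates it. We show that finitely many matrices still suffice.

From now on the coefficients of $\mL$ and $\G$ are algebraic numbers. To \emph{compute} a real number means to enclose it in rational intervals of any prescribed width. We use Tarski's theorem (see \cite{BPR}): a first-order sentence about the real field with algebraic coefficients can be decided by an algorithm, and it has the same truth value over the real algebraic numbers.

\subsection{Construction of the approximate solution}

Fix an integer $k_1$ with $2k_1\ge k_0+m+2$. Let $\cU$ be the set of invariant functions
\[
u_0(x)=\mathbf 1_{\Omega_d}(x)\,P(x)\prod_{i=1}^m\cos^{2k_1}\!\Big(\frac{\pi x_i}{2d}\Big),
\]
where $d\in\mathbb N$ and $P$ is a trigonometric polynomial of period $2d$ with coefficients in $\mathbb Q+i\mathbb Q$. These are trace-free Fourier sums of the kind used in \cite{CLN}. They belong to $C^{k_0+m+1}(\R^m)$, so $v_j[u_0]\in C^{m+1}(\R^m)$.

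The countable set $\cU$ is dense in the invariant part of $H^l$. To see this, divide a function in $C_c^\infty(\Omega_d)$ by the product of cosines, approximate the quotient in $C^{k_0}$ by trigonometric polynomials, and average over $\cG$.

\subsection{Reduction to finite windows}

Let $H$ be a bounded self-adjoint operator on $\ell^2$ that commutes with $\cG$ and has bandwidth $W$, that is, $H_{n,n'}=0$ for $|n-n'|_\infty>W$. Denote by $\lambda(H)$ the bottom of its spectrum on invariant sequences. Given $N$, let $\lambda_n(H)$ be the least eigenvalue of its compression to the invariant sequences supported in the window $\cG(n+I^N)$. The \emph{type} of $n\in\Z^m$ is the set of pairs $(\sigma,\sigma n-n)$ with $\sigma\in\cG$ and $\sigma n-n\in I^{2N+W}$. Part (i) below adapts the argument of \cite{CCL} to symmetric sequences.

\begin{lemma}\label{lem:window}
(i) We have
\[
0\le\inf_n\lambda_n(H)-\lambda(H)\le\frac{\pi^2}{8(N+1)^2}\sum_k|k|^2\sup_n|H_{n,n+k}| .
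\]
(ii) If $n$ and $n'$ have the same type, then
\[
|\lambda_n(H)-\lambda_{n'}(H)|\le\sum_k\max_{p\in I^N}|H_{n+p,n+p+k}-H_{n'+p,n'+p+k}| .
\]
\end{lemma}

\begin{proof}
(i) The first inequality is clear. Put $\omega=\pi/(2N+2)$. Let $\Phi(p)=\prod_i(N+1)^{-1/2}\cos(\omega p_i)$ on $I^N$, and $\Phi=0$ elsewhere. Then $\|\Phi\|_2=1$. In one dimension $\|\Phi-\Phi(\cdot-1)\|_2^2=2-2\cos\omega\le\omega^2$. The triangle inequality, and the bound $1-\prod c_i\le\sum(1-c_i)$ for $c_i\in[0,1]$, give $\|\Phi-\Phi(\cdot-k)\|_2\le\omega|k|$ in any dimension. Define
\[
\theta_n(p)=\Big(\frac1{|\cG|}\sum_{\sigma\in\cG}\Phi(\sigma p-n)^2\Big)^{1/2}.
\]
This sequence is invariant and supported in $\cG(n+I^N)$. Moreover $\sum_n\theta_n^2=1$, and the triangle inequality in $\ell^2(\cG)$ gives $\sum_n(\theta_n(p)-\theta_n(p'))^2\le\omega^2|p-p'|^2$. For invariant $x$,
\[
(Hx,x)-\sum_n(H\theta_nx,\theta_nx)=\frac12\sum_{p,p'}H_{p,p'}x_{p'}\bar x_p\sum_n\big(\theta_n(p)-\theta_n(p')\big)^2 .
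\]
The sum on the left is at least $\inf_n\lambda_n(H)\|x\|_2^2$. Schur's test bounds the right-hand side and gives the claim.

(ii) For $p\in I^N$ and $p'\in I^{N+W}$, the relation $\sigma(n+p)=n+p'$ reads $\sigma n-n=p'-\sigma p$. It therefore holds for $n$ exactly when it holds for $n'$. So the rule $x'_{n'+p}=x_{n+p}$ for $p\in I^N$ matches the orbits of the two windows, preserves their sizes, and defines a unitary map between the two spaces of invariant sequences. The rule remains true for all $p\in I^{N+W}$. Under this identification, the difference of the two compressions is self-adjoint, and its norm as an operator on $\ell^\infty$ is at most the stated sum. The same bound then holds for its eigenvalues, and hence for its Hilbert space norm.
\end{proof}

\subsection{Uniform computation of the averaged symbols}

To control all the windows at once, we approximate $a^\sharp$ uniformly on $\R^m$ by semi-algebraic functions. Quadrature is not enough, because the translates of $|a_j|^2$ may concentrate as the frequency grows. We use instead the following case of the preparation theorem \cite[Theorem 2.1]{DS}, combined with cell decomposition.

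\emph{Let $f_1,\dots,f_s$ be semi-algebraic functions of $(x,y)\in\R^n\times\R$ and let $\eta>0$. Then $\R^{n+1}$ is a finite disjoint union of semi-algebraic graphs and bands. A band has the form $\{x\in C,\ \alpha(x)<z<\beta(x)\}$, with $z=\pm(y-\theta(x))$ and $0\le\alpha<\beta\le\infty$. On each band,}
\[
f_i=b_i(x)\,z^{\tau_i}\,(1+e_i(x,y)),\qquad|e_i|<\eta,\quad\tau_i\in\mathbb Q,
\]
\emph{and $C,\alpha,\beta,\theta,b_i$ are semi-algebraic.}

Integrating $z^{-1}$ produces logarithms. The next lemma allows us to replace them by small powers.

\begin{lemma}\label{lem:log}
Let $A\ge0$ and $t\ge2$ be semi-algebraic functions of $(\xi,x)\in\R^k\times\R^n$. If $\sup_\xi\int A\log t\,dx<\infty$, then $\sup_\xi\int At^\delta dx<\infty$ for some $\delta>0$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, the function $s\mapsto\sup\{A(\xi):t(\xi)\ge s\}$ is semi-algebraic and at most $C/\log s$ for $s\geq2$. A semi-algebraic function that tends to zero does so at a power rate, so $A\le C't^{-\delta}$.

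For $n\ge1$ write $x=(x',y)$, prepare $A$ and $t$ with $\eta=1/2$, and consider one band. There $A\asymp bz^\tau$ and $t\asymp b'z^{\tau'}$, with constants independent of $(\xi,x')$. Discard the points $(\xi,x')$ where $b=0$. Discard also those where $\int A\,dy=\infty$, which for each $\xi$ form a null set. Let
\[
E=(\max\{\alpha,\beta/2\},\beta)\ \text{ if }\tau\ge-1,\qquad E=(\alpha,\min\{\beta,2\alpha\})\ \text{ if }\tau<-1 .
\]
This is a bounded nonempty interval. Let $z_0$ be its midpoint, $t_0$ the value of $t$ at $z=z_0$, and $A'=bz_0^\tau|E|$. Put $t'=t_0$ if $\tau\ne-1$, and $t'=t_0\beta/\alpha$ if $\tau=-1$. We claim that for all small $\delta>0$, with constants that may depend on $\delta$,
\begin{equation}\label{eq:claim}
A'\log t'\lesssim\int A\log t\,dy,\qquad\int At^\delta dy\lesssim A'(t')^{(1+|\tau'|)\delta}.
\end{equation}
The induction hypothesis for $(A',t')$ then finishes the proof.

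On $E$ we have $A\asymp bz_0^\tau$ and $\log t\asymp\log t_0$, so $A'\log t_0\lesssim\int A\log t\,dy$. On the whole band $t\asymp t_0(z/z_0)^{\tau'}$. If $\tau\ne-1$ and $\delta|\tau'|<|\tau+1|$, then $\int_\alpha^\beta(z/z_0)^{\tau+\delta\tau'}dz\lesssim|E|$, and \eqref{eq:claim} follows.

Let $\tau=-1$. Then $A'\le b$, so $A'\log(\beta/\alpha)\lesssim\int A\,dy$, which completes the first inequality. Also $\int At^\delta dy\lesssim t_0^\delta(\beta/\alpha)^{\delta|\tau'|}\,b\log(\beta/\alpha)$. Considering the cases $\beta\le2\alpha$ and $\beta>2\alpha$ separately, we find $b\log(\beta/\alpha)\lesssim A'(\beta/\alpha)^\delta$. This gives the second inequality.
\end{proof}

\begin{lemma}\label{lem:int}
Let $A\ge0$ be a semi-algebraic function of $(\xi,x)\in\R^k\times\R^n$ with algebraic coefficients, and suppose that $\sup_\xi\int A\,dx<\infty$. For each rational $\varepsilon>0$ one can compute a semi-algebraic function $\tilde A$ such that $|\tilde A(\xi)-\int A(\xi,x)\,dx|\le\varepsilon$ for all $\xi$.
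\end{lemma}

\begin{proof}
Write $x=(x',y)$. Choose rationals $\eta,\delta\in(0,1/2)$ and a preparation of $A$ with tolerance $\eta$. On a band, $\int A\,dy$ lies between $(1\mp\eta)b\,\mathcal I$, where $\mathcal I=\int_\alpha^\beta z^\tau dz$. If $\tau\ne-1$, then $\mathcal I$ is semi-algebraic and we put $\mathcal I^\pm=\mathcal I$. If $\tau=-1$, then with $t=\beta/\alpha$,
\[
\mathcal I^-:=\frac{1-t^{-\delta}}\delta\le \mathcal I=\log t\le\frac{t^\delta-1}\delta=:\mathcal I^+,\qquad \mathcal I^+-\mathcal I^-\le\delta\,t^\delta\log^2t .
\]
Let $A^\pm$ be the sum of $(1\pm\eta)b\,\mathcal I^\pm$ over the bands, with $0\cdot\infty=0$. We accept this step if, for every $\xi$, the set of $x'$ where $A^+=\infty$ has empty interior. That set is then null, and we reset $A^\pm$ to $0$ on it. We obtain semi-algebraic functions with $A^-\le\int A\,dy\le A^+$ for every $\xi$ and almost every $x'$.

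Repeating this $n$ times, with upper bounds of upper bounds and lower bounds of lower bounds, yields semi-algebraic functions of $\xi$ that enclose $\int A\,dx$. The validity of each step is a first-order statement. By Tarski's theorem we can therefore enumerate all such chains with algebraic coefficients, and test whether the final enclosure has width at most $\varepsilon$ everywhere. It remains to show that some chain passes the test.

By induction on $n$, it suffices to make $\sup_\xi\int(A^+-A^-)\,dx'$ arbitrarily small. Fix $\eta$ and a preparation, which by Tarski's theorem may be taken with algebraic coefficients. The step is accepted, since $A^+=\infty$ only where $\int A\,dy=\infty$. We have
\[
A^+-A^-\le4\eta\int A\,dy+2\delta\sum_{\text{bands with }\tau=-1}b\,t^\delta\log^2t .
\]
For each of these bands, $\sup_\xi\int b\log t\,dx'<\infty$. Where $t\le2$, we have $t^\delta\log^2t\le2\log t$. On the set where $2<t<\infty$, Lemma \ref{lem:log} bounds $\int b\,t^{\delta_0}dx'$ uniformly for some $\delta_0>0$, and $t^\delta\log^2t\le Ct^{\delta_0}$ for $\delta\le\delta_0/2$. So the integral of the last sum stays bounded as $\delta\to0$. Choose first $\eta$ and then $\delta$ small.
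\end{proof}

We call $a$ an \emph{admissible symbol} if it belongs to $L^1_\ul$ and is a quotient of polynomials with algebraic coefficients. We give it the value $0$ at the zeros of its denominator. By Lemma \ref{lem:ul}, the symbols $a_j$, $\bar a_j$ and $a_i\bar a_j$ are admissible.

From now on $\chi=\chi_0(\cdot/d)$, where $\chi_0$ is a fixed explicit cut-off supported in $\Omega_3$, and $q=\pi/h$, where $1/h\ge2d$ is an integer. In particular $a^\sharp$ does not depend on $h$.

\begin{lemma}\label{lem:net}
Let $\mathcal A$ be a finite set of admissible symbols. One can compute a constant $C_1$ with the following property. For all $h$, $N$ and $W$, one can compute a finite set $\cN\subset\Z^m$ such that every $n\in\Z^m$ has the same type as some $n'\in\cN$ with
\[
|a^\sharp(h(n+p))-a^\sharp(h(n'+p))|\le C_1h\qquad\text{for all }a\in\mathcal A,\ p\in I^{N+W}.
\]
\end{lemma}

\begin{proof}
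\emph{Step 1: semi-algebraic approximation.} Apply Lemma \ref{lem:int} to $|a(\xi+x)|\mathbf 1_{[0,1]^m}(x)$, and then Tarski's theorem, to compute a bound for $\|a\|_{1,\ul}$. By \eqref{eq:lip}, this gives a rational Lipschitz constant $C_0$, for the norm $|\cdot|_\infty$, valid for all the $a^\sharp$. Next approximate $\rho$ by a compactly supported rational step function $\tilde\rho$, in the norm $\sum_{k\in\Z^m}\sup_{k+[0,1]^m}|\cdot|$. Then $\tilde\rho*a$ is uniformly close to $a^\sharp$. Apply Lemma \ref{lem:int} to the positive and negative parts of the real and imaginary parts of $\tilde\rho(x)a(\xi-x)$. We obtain a semi-algebraic $\tilde a$ with $\sup|\tilde a-a^\sharp|\le h$.

\emph{Step 2: sets of constant type.} In the chamber $0\le n_1\le\dots\le n_m$, consider the gaps $n_1,n_2-n_1,\dots,n_m-n_{m-1}$. Specify which gaps exceed $2N+W$, and fix the values of the others. Each coordinate of $\sigma n-n$ is, up to sign, a combination of the gaps with nonnegative integer coefficients. It is therefore either constant or always larger than $2N+W$ in absolute value. So the type is constant on the set just described. The same holds in the images of the chamber under signed permutations. Thus $\Z^m$ is a finite union of sets
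\[
\mathcal C=\Big\{n^0+\sum_it_i\mathbf e_i:\ t_i\in\{0,1,2,\dots\}\Big\}
\]
of constant type, each with at most $m$ generators $\mathbf e_i\in\{0,\pm1\}^m$. Let $\mathcal C_\R$ be the set obtained by allowing all real $t_i\ge0$. Each of its points is within $|\cdot|_\infty$-distance $m$ of $\mathcal C$.

\emph{Step 3: search.} Run through the finite subsets $\cN_{\mathcal C}$ of $\mathcal C$ and decide the sentence: for every $y\in\mathcal C_\R$ there is $n'\in\cN_{\mathcal C}$ with
\[
|\tilde a(h(y+p))-\tilde a(h(n'+p))|\le(mC_0+3)h\qquad\text{for all }a\in\mathcal A,\ p\in I^{N+W}.
\]
The vectors $(a^\sharp(h(n+p)))_{a,p}$, for $n\in\mathcal C$, form a bounded subset of a finite-dimensional space, and so they contain a finite $h$-net. By Steps 1 and 2, the sentence is true for the corresponding subset. Hence the search stops. Take for $\cN$ the union of the sets found, and $C_1=mC_0+5$.
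\end{proof}

\subsection{A finite test for the inverse}

Consider a fixed finite sum of products, with rational coefficients, of factors of two kinds: operators $\Lambda_a$ with $a$ admissible, and convolutions $\V$ with $v\in C_c^{m+1}(\Omega_{5d})$, where $v$ and its derivatives are computable. This defines an operator $H$ for each $h$. We call $H$ \emph{admissible} if $H$ and its truncations $H^M$ are self-adjoint and commute with $\cG$. For $u_0\in\cU$ and rational $c$, the operators $T^*T$ and $H_c$ are admissible.

\begin{prop}\label{prop:bottom}
Let $H$ be admissible. One can compute a constant $C_H$ and, for each $h$, a rational number $\tilde\lambda$ such that $|\tilde\lambda-\lambda(H)|\le C_Hh$.
\end{prop}

\begin{proof}
We have $|V_n|\le Ch^m(1+h|n|)^{-m-1}$ with a computable $C$. So $\|V\|_1$ is bounded uniformly in $h$, and we can find $M$ with $\|H-H^M\|\le h$. The operator $H^M$ has bandwidth $W=eM$, where $e$ is the largest number of convolutions in a product. Choose $N$ such that the error in Lemma \ref{lem:window}(i) for $H^M$ is at most $h$. Let $\cN$ be given by Lemma \ref{lem:net}, and let $n'\in\cN$ correspond to $n$.

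The entry of $H^M$ at $(n+p,n+p+k)$, for $p\in I^N$, is a sum over paths in $n+I^{N+W}$ of products of coefficients $V$ and values of the $a^\sharp$. Translating a path by $n'-n$ leaves the former unchanged and changes each of the latter by at most $C_1h$. Hence the sum in Lemma \ref{lem:window}(ii) is at most $C_2h$, where $C_2$ depends only on the expression for $H$, on $C_1$, and on the bounds for $\|V\|_1$ and $\|a^\sharp\|_\infty$. It remains to compute $\min_{n'\in\cN}\lambda_{n'}(H^M)$ to within $h$, and to take $C_H=C_2+3$.
\end{proof}

\begin{theorem}[\bf Computation of the inverse]\label{th:test}
There is an algorithm that takes the equation, $u_0\in\cU$ and a rational $c\in(0,1)$, and has the following properties.
\begin{enumerate}
\item[(i)] If it stops, then $D\F(u_0)$ is invertible and $\|D\F(u_0)^{-1}\|_{2,l}\le1/c$.
\item[(ii)] It stops whenever $D\F(u_0)$ is invertible and $\|D\F(u_0)^{-1}\|_{2,l}<1/c$.
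\end{enumerate}
Consequently, if $D\F(u_0)$ is invertible, then $\|D\F(u_0)^{-1}\|_{2,l}$ can be computed to any precision. Moreover, for every $\varepsilon>0$ one can compute a band operator $B$ for which \eqref{eq:A} has defect at most $\varepsilon$.
\end{theorem}

\begin{proof}
For $1/h=2d,2d+1,\dots$, apply Proposition \ref{prop:bottom} to $H=T^*T$ and to $H=H_c$. Stop when $\tilde\lambda>C_Hh$ for both. Then $T$ is injective and $H_c\ge0$, so Theorem \ref{th:exact}(iii) gives (i).

We have $\|K\|\le\sum_j\|v_j\|_\infty\|a_j^\sharp\|_\infty$ for all $h$. Under the hypothesis of (ii), parts (i) and (iii) of Theorem \ref{th:exact} therefore bound $\lambda(T^*T)$ and $\lambda(H_c)$ from below by a positive constant independent of $h$. So the algorithm stops.

Running it in parallel for all $c$ gives upper bounds that converge to the norm, since the norm is at least $1$. The quotients $\|u\|_l/\|D\F(u_0)u\|_2$, for $u\in\cU\setminus\{0\}$, give lower bounds that converge to it.

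Finally, when the algorithm stops we know some $s>0$ with $\|T^{-1}\|\le1/s$. Take $M$ with $\|T-T^M\|\le s/2$, a rational $0<\tau\le\|T^M\|^{-2}$, and
\[
B=\tau\sum_{i=0}^{k-1}\big(I-\tau(T^M)^*T^M\big)^i(T^M)^*=\Big(I-\big(I-\tau(T^M)^*T^M\big)^k\Big)(T^M)^{-1}.
\]
Then $\|B\|\le2/s$ and $\|I-BT\|\le(1-\tau s^2/4)^k+2\|T-T^M\|/s$. Choose $M$ and then $k$ large, and use \eqref{eq:defect}.
\end{proof}

\begin{remark}\label{rem:elliptic}
For quasilinear elliptic equations, the invertibility of $T$ can be checked without Tarski's theorem. Take $\cG$ trivial, and let $v_j^M$ be the partial Fourier sums of $v_j$. If $x$ is supported in $n+I^N$, then $\|T^Mx\|_2$ and $\|(T^M)^*x\|_2$ are at least $\|x\|_2$ times
\[
\min_y\Big|1+\sum_jv_j^M(y)a_j(hn)\Big|-\sum_j\|\pi^MV_j\|_1\max_{p\in I^{N+M}}\big|a_j^\sharp(h(n+p))-a_j(hn)\big| .
\]
If $l$ is elliptic and $\deg g_j\le\deg l$, the last sum tends to $0$ as $|n|\to\infty$. Lemma \ref{lem:window}(i) then leaves a pointwise ellipticity condition and finitely many matrices.
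\end{remark}

\section{Existence of solutions via computer-assisted analysis}\label{sec:existence}

\subsection{Newton-Kantorovich approach}

We suppose that rational constants $\kappa_i$ in Assumption \ref{ass} are given, and that $\psi$ is given by elements of $\cU$ that approximate it in $L^2$ with known errors tending to zero.

\begin{theorem}[\bf Completeness]\label{th:complete}
There is an algorithm that lists pairs $(u_0,r)$, with $u_0\in\cU$ and $r>0$, such that:
\begin{enumerate}
\item[(i)] for each listed pair, the closed ball $\overline{B_r(u_0)}\subset H^l$ contains exactly one invariant zero of $\F$, and this zero is nondegenerate;
\item[(ii)] every nondegenerate invariant zero of $\F$ lies in listed balls of arbitrarily small radius.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider in parallel all $u_0\in\cU$ and all rational $r>0$. Use Theorem \ref{th:test} to look for a rational $C(u_0)$ that exceeds $\|D\F(u_0)^{-1}\|_{2,l}$ by at most $1$. If it is found, put
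\[
\mathcal Y_0=C(u_0)\|\F(u_0)\|_2,\qquad\mathcal Z_2(r)=C(u_0)\sum_{i=2}^{N_\G}i(i-1)\kappa_i(\|u_0\|_l+r)^{i-2}.
\]
These numbers are computable. List $(u_0,r)$ as soon as the inequalities $\mathcal Y_0<r/2$ and $\mathcal Z_2(r)r<1/2$ have been verified.

(i) On the ball, $\|I-D\F(u_0)^{-1}D\F(u)\|_l\le\mathcal Z_2(r)r<1/2$, so $D\F(u)$ is invertible there. The map $u\mapsto u-D\F(u_0)^{-1}\F(u)$ has Lipschitz constant less than $1/2$ and moves $u_0$ by less than $r/2$. It is therefore a contraction of the ball.

(ii) Let $\tilde u$ be a nondegenerate zero. For all $u_0\in\cU$ near $\tilde u$, the operator $D\F(u_0)$ is invertible and $C(u_0)$ is bounded by a constant. So there is $r_0>0$ such that $\mathcal Z_2(r)r<1/2$ for all these $u_0$ and all $r<r_0$. Given such an $r$, the density of $\cU$ provides $u_0$ with $\|u_0-\tilde u\|_l<r$ and $\mathcal Y_0<r/2$. This pair is listed.
\end{proof}

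If the equation and $u_0$ are real, then the zero is real by uniqueness.

\subsection{Weighted spaces}\label{ssec:weighted}

By Lemma \ref{lem:ul}, Assumption \ref{ass} fails for $\mL=-\Delta$ and $\G(u)=u^k$ in $\R^3$, because $|\xi|^{-2}\notin L^2_{\rm loc}$. Such problems can be treated by changing the target space. Let $w(x)=(1+|x|^2)^{\nu/2}$ with rational $\nu>0$, let $\|f\|_Y=\|wf\|_2$, and define $H^l$ by the norm $\|\mL u\|_Y$.

\begin{theorem}\label{th:weighted}
Suppose that Assumption \ref{ass} holds with $Y$ in place of $L^2$, that $\mL C_c^\infty$ is dense in $Y$, that $a_j\in L^1_\ul$, and that each $a_j(D)$ extends continuously from $Y$ to $L^2_{\rm loc}$. Then the equivalence in Theorem \ref{th:exact}(i), the identity \eqref{eq:identity} and Theorem \ref{th:complete} hold with $Y$ in place of $L^2$.
\end{theorem}

\begin{proof}
The operator $\K=\sum_jv_ja_j(D)$ maps $Y$ boundedly into $L^2_d\subset Y$. The first identity in \eqref{eq:key} needs only $a_j\in L^1_\ul$. Nothing else was used for the first two claims. For the third, the proof of Theorem \ref{th:complete} requires only a computable bound $C(u_0)\ge\|\T^{-1}\|_Y$ that is found whenever $\T$ is invertible and stays bounded for $u_0$ near a nondegenerate zero.

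On the whole of $Y$, the norm of $\K$ is at most $\kappa:=\sum_ii\kappa_i\|u_0\|_l^{i-1}$. Modulations are isometries of $Y$, so
\[
\K^\sharp:=\sum_jv_ja_j^\sharp(D)=\int\rho(\eta)\,e^{i\eta\cdot x}\K e^{-i\eta\cdot x}d\eta
\]
has norm at most $c_0\kappa$. Here $c_0=\|\rho\|_1$ does not depend on $d$, because $\chi=\chi_0(\cdot/d)$. The kernel of $\K^\sharp$ is supported in $\overline{\Omega_d}\times\Omega_{4d}$, and $q>5d$. The argument of Lemma \ref{lem:per} therefore gives $K=\gamma\K^\sharp\gd$. Take an explicit invariant $\zeta\in C_c^\infty(\Omega_{5d})$ equal to $1$ on $\Omega_{4d}$, and put
\[
T_w:=I+\gamma\,w\K^\sharp w^{-1}\gd=I+\sum_j(\gamma\,wv_j\,\gd)\,\Lambda_{a_j}\,(\gamma\,\zeta w^{-1}\gd).
\]
Then $\|T_w-I\|\le c_0\kappa$ and the range of $T_w-I$ lies in $\gamma L^2_d$. On that subspace, $T_w$ is unitarily equivalent, through $\gamma w$, to the restriction of $\T$ to $L^2_d\subset Y$. As in Theorem \ref{th:exact}(i), $T_w$ is invertible if and only if $\T$ is, and
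\[
\|\T^{-1}\|_Y\le1+\kappa\|T_w^{-1}\|,\qquad\|T_w^{-1}\|\le1+c_0\kappa\|\T^{-1}\|_Y .
\]
The operators $T_w^*T_w$ and $T_wT_w^*$ are admissible. Decrease $h$ until Proposition \ref{prop:bottom} gives $\tilde\lambda>2C_Hh$ for both. By the second inequality this happens whenever $\T$ is invertible, and it determines $\|T_w^{-1}\|$ within a factor $\sqrt3$. The two inequalities then give the required $C(u_0)$.
\end{proof}

\section{Examples}\label{sec:examples}

\textbf{Quasilinear and fully nonlinear equations.} Assumption \ref{ass} holds for $\mL=I-\Delta$ and $\G(u)=u^3+u\Delta u$ when $m\le3$, since $H^2(\R^m)\subset L^\infty$. The hypotheses of \cite{CLN,St} fail here. More generally, let $l$ be elliptic without real zeros, let $\G$ be any polynomial of differential order at most $\deg l$, and let $\psi\in H^{2s}(\R^m)$ for an integer $s>m/4$. Since $H^{2s}(\R^m)$ is an algebra, Assumption \ref{ass} holds once $(I-\Delta)^s$ has been applied to the equation.

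\textbf{Kernels without exponential decay.} Let $m=2$, $\G(u)=u^2$ and $l(\xi)=(1+|\xi|^2)^2(1+\xi_1^2\xi_2^2)$. Assumption \ref{ass} holds, and so do both assumptions of \cite{CLN}. But $l(t,i/t)=0$ for all real $t\ne0$. Hence $1/l$ has no holomorphic extension to a tube around $\R^2$, and $\mathcal F^{-1}(1/l)$ does not decay exponentially. For $m\ge2$, the decay stated in \cite[Lemma 3.7]{CLN} thus needs a further hypothesis, such as the analyticity imposed in \cite{St}. Our results apply as they stand.

\textbf{Zero-mass problems.} Let $m=3$, $\mL=-\Delta$, $\G(u)=\sum_{i=4}^{N_\G}c_iu^i$ and $\nu=4/3$. The Cauchy-Schwarz inequality gives
\[
|(-\Delta)^{-1}f(x)|\le C\|f\|_Y\Big(\int|x-y|^{-2}w(y)^{-2}dy\Big)^{1/2}\le C'(1+|x|)^{-5/6}\|f\|_Y ,
\]
so products of four or more such functions lie in $Y$. A functional on $Y$ that annihilates $\Delta C_c^\infty$ is a harmonic polynomial $P$ with $P/w\in L^2$, and is therefore zero. Hence Theorem \ref{th:weighted} applies.

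\textbf{The Kawahara equation.} Here $m=1$ and $l(\xi)=1+\lambda_1\xi^2+\lambda_2\xi^4>0$. If the roots are simple, then $a=1/l=\sum_{k=1}^2c_k/(\xi^2+z_k^2)$ with $\operatorname{Re}z_k>0$. The kernel $\sum_kc_ke^{-z_k|x|}/(2z_k)$ is integrable, so Lemma \ref{lem:per} and Theorem \ref{th:exact} remain true with $q=2d$ and the sharp cut-off $\chi=\mathbf 1_{\Omega_{2d}}$. One finds
\[
a^\sharp(hn)=\sum_{k=1}^2c_k\,\frac{1-(-1)^ne^{-2dz_k}}{h^2n^2+z_k^2}.
\]
Using these numbers in place of $1/l(hn)$ on the doubled interval, together with \eqref{eq:A}, removes $\mathcal Z_u$ from the analysis of \cite[Section 6]{CLN}.

\section{Conclusion and future directions}

Whenever \eqref{eq:F} defines a continuous map $H^l\to L^2$, its linearization at a compactly supported function reduces exactly to a periodic operator. For algebraic coefficients, this reduction gives the optimal bound on the inverse and validates every nondegenerate solution.

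Some limits should be kept in mind. The general algorithm of Section \ref{sec:finite} relies on exhaustive searches and on Tarski's theorem, and we make no claim about its cost. The estimates meant for implementation are \eqref{eq:defect}, \eqref{eq:Z1} and Remark \ref{rem:elliptic}. In weighted spaces we obtain completeness, but not the exact norm of the inverse. Finally, quotients $g_j/l$ that are not locally integrable, as for the Helmholtz operator, lie outside our setting. Solutions of such equations typically have oscillating tails, and their validation calls for a different class of approximate solutions.

\end{document}
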